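\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\Fpbar}{\overline{\mathbf{F}}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\rhobar}{\overline{\rho}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
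\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theoa}{Theorem A}
\newtheorem*{theob}{Theorem B}
\newtheorem*{theoc}{Theorem C}
\newtheorem*{theorec}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Trianguline points are not dense in $L$-analytic deformation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F; 11S; 12H; 14G}

\begin{abstract}
The $p$-adic local Langlands correspondence for $\GL_2(\Qp)$ was obtained by continuation from trianguline representations, which are Zariski dense in local deformation spaces. Over a finite extension $L$ of $\Qp$, the theory of $L$-analytic $(\varphi,\Gamma)$-modules, on the unit disk or on the character variety, describes the $L$-analytic Galois representations. We show that density fails for these. If $L$ has residue degree at least $3$ and ramification index less than $(p-1)/2$, there are two dimensional residual representations whose space of $L$-analytic deformations is disconnected and has entire components without a trianguline or a Hodge-Tate point. Once the determinant is fixed, these components are defined by ideals of the universal deformation ring. We construct them by gluing the two ends of a hypergeometric equation along the Frobenius map.
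\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Colmez constructed the $p$-adic local Langlands correspondence for $\GL_2(\Qp)$ in two steps (see \cite{Col10} and \cite{Kis10}). Trianguline Galois representations are treated by an explicit computation. All the others are then reached by analytic continuation inside the deformation space of a fixed representation modulo $p$. The second step rests on a density theorem, which is by now known for every finite extension $L$ of $\Qp$ (see \cite{Col08}, \cite{Kis10}, \cite{Che}, \cite{Nak14}, and, for the general case, \cite{BIP1} and \cite{BIP2}).

\begin{theorec}
Let $\rhobar$ be a representation of $G_L$ over a finite field of characteristic $p$. The crystalline points, and hence the trianguline points, are Zariski dense in the rigid analytic space of lifts of $\rhobar$. If $L$ contains no primitive $p$th root of unity, then this space is irreducible.
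\end{theorec}

For $\GL_2(L)$ one wants to work with Lubin-Tate $(\varphi,\Gamma)$-modules, where $\Gamma = o_L^\times$. Their theory over the Robba ring applies to the \emph{$L$-analytic} representations of $G_L$, those whose Sen operator vanishes at all embeddings of $L$ other than the identity. Berger \cite{Ber16} proved that these correspond to the \'etale $L$-analytic $(\varphi,\Gamma)$-modules at the boundary of the open unit disk $\mathfrak{B}$. With a view to $\GL_2(L)$, Berger, Schneider, and Xie \cite{BSX} moved this classification to the variety $\mathfrak{X}$ of locally $L$-analytic characters of $o_L$, a twisted form of $\mathfrak{B}$ introduced in \cite{ST}. The trianguline part of the theory is well developed. Fourquaux and Xie \cite{FX} classified the triangulable modules of rank two, and Colmez \cite{Col16} extended to $\GL_2(L)$ his construction of representations from such modules. The $L$-analytic $\varepsilon$-isomorphisms of \cite{MSVW} are also constructed in the trianguline case.

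It remains to carry out the second step. Suppose that $\rhobar$ has only scalar endomorphisms. Let $\mathfrak{D}(\rhobar)$ be its rigid analytic deformation space, and let $\mathfrak{D}_\an(\rhobar)$ be the closed subspace of $L$-analytic deformations. In dimension one this subspace is essentially $\mathfrak{X} \times \mathfrak{B}$, so it is a nonabelian version of the character variety. One would expect the theorem above to hold for it. Our main result is that both of its assertions fail. Let $L/\Qp$ be Galois, with ramification index $e$ and residue degree $f$.

\begin{theoa}
Suppose that $f \geq 3$ and $2e < p-1$. There is a two dimensional representation $\rhobar$ of $G_L$, a nonsplit extension of two distinct characters, such that $\mathfrak{D}_\an(\rhobar)$ has at least $(p-1)/2$ connected components $\mathfrak{C}$ with the following properties.

(i) $\mathfrak{C}$ is isomorphic to $\mathfrak{X} \times \mathfrak{B}^4$.

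(ii) No point of $\mathfrak{C}$ is trianguline, and no point of $\mathfrak{C}$ is a twist of a Hodge-Tate representation.

In particular, the crystalline points, the de Rham points, and the trianguline points all fail to be Zariski dense in $\mathfrak{D}_\an(\rhobar)$.
\end{theoa}

The hypothesis holds for every unramified $L$ of degree at least $3$ when $p \geq 5$. The representations $\rhobar$ are explicit and depend on three parameters.

The equations of $\mathfrak{X}$ inside the polydisk of all characters of $o_L$ involve logarithms, and no nonzero bounded function on that polydisk vanishes on $\mathfrak{X}$ (\cite{BSX} \S1.2). The components in Theorem A behave in the opposite way. Let $\psi$ be the Teichm\"uller lift of $\det \rhobar$, and let $R^\psi$ be the universal ring for deformations with determinant $\psi$. Let $E$ be the coefficient field.

\begin{theob}
For each component $\mathfrak{C}$ in Theorem A, the part of $\mathfrak{C}$ with determinant $\psi$ is the generic fibre of a quotient of $R^\psi$ that is isomorphic to $o_E[[X_1,X_2,X_3]]$.
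\end{theob}

These results are suggested by a comparison of dimensions. With fixed determinant, two dimensional $L$-analytic representations have $3$ parameters, whatever $L$ is. Two dimensional representations modulo $p$ have $[L:\Qp]$ parameters (\cite{EG}). So if $[L:\Qp] \geq 3$, there is room for an $L$-analytic family whose reduction varies in all three directions. Fixing the reduction then confines all three parameters to a residue polydisk, and this polydisk can miss the trianguline locus. For larger fields the same comparison shows that lifts are scarce.

\begin{theoc}
Suppose that $p$ is odd and $[L:\Qp] \geq 7$. Fix a character $\chi : G_L \to \Fpbar^\times$ and an integer $e_0$. Consider the extensions of $1$ by $\chi$ that have an $L$-analytic lift with coefficients in a field of absolute ramification index at most $e_0$. They lie in a proper Zariski closed subset of $H^1(G_L,\Fpbar(\chi))$.
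\end{theoc}

Most of the article is spent on constructing a suitable family. We place a Gauss hypergeometric equation on an annulus in $\mathfrak{B}$, with its singularities at Lubin-Tate torsion points. We choose the exponents so that $\varphi$ matches the solutions on the inner boundary with those on the outer boundary. Taylor's formula then provides the action of $\Gamma$. The reduction modulo $p$ is read off from three coefficients of a hypergeometric series, two of which are made visible by small denominators.

Several ingredients are borrowed. Comparing local solutions through Frobenius goes back to Dwork \cite{Dwo}, and turning a connection into a group action by Taylor's formula is the confluence method of \cite{AD}. The approximation in Prop.\ \ref{normal} is of the kind used in \cite{Ked} and, to compute reductions, in \cite{BL}. The bound on tangent spaces in \S\ref{sec:tangent} adapts the duality argument of \cite{BK}; compare \cite{FX} for the study of analytic extensions.

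We do not construct a correspondence for $\GL_2(L)$, and our results do not rule one out. They show that the trianguline case cannot in general be propagated within the $L$-analytic deformations of one $\rhobar$. They make no assertion about families in which $\rhobar$ varies, nor about quadratic $L$. We do not know whether the bound $e_0$ can be removed from Theorem C.

\subsection*{Notations and preliminaries}

The prime $p$ is odd, and $L/\Qp$ is a Galois extension of degree $d = ef$, with ring of integers $o_L$ and a fixed prime element $\pi$. We put $q := p^f$. The valuation $v$ on $\Cp$ satisfies $v(p) = 1$. We put $\kappa := 1/(p-1)$, so that $v(n!) \leq (n-1)\kappa$ for $n \geq 1$. The coefficient field $E$ is a finite extension of $L$, with ring of integers $o_E$, prime element $\pi_E$, and residue field $k_E$. All rigid spaces, including $\mathfrak{B}$ and $\mathfrak{X}$, are taken over $E$.

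We use the Lubin-Tate group with coordinate $Z$ and $[\pi](Z) = Z^q + \pi Z$. Its logarithm is denoted by $t$, and $L_\infty$ is the field generated by its torsion points. We have $[\zeta](Z) = \zeta Z$ if $\zeta^{q-1} = 1$. The operator $\varphi$ and the group $\Gamma := o_L^\times = \Gal(L_\infty/L)$ act on Laurent series by $\varphi(Z) = [\pi](Z)$ and $\gamma(Z) = [\gamma](Z)$, and trivially on the coefficients. A $(\varphi,\Gamma)$-module is \emph{given by matrices} $Q$ and $(A_\gamma)_\gamma$ if it consists of column vectors on which $\varphi$ and $\gamma$ act by $m \mapsto Q\varphi(m)$ and $m \mapsto A_\gamma \gamma(m)$.

\section{The space of $L$-analytic deformations}

\subsection{$L$-analytic representations and $(\varphi,\Gamma)$-modules}

Let $V$ be an $E$-linear representation of $G_L$. Then $\Cp \otimes_{\Qp} V$ is the direct sum of the semilinear representations $\Cp \otimes_{\tau,L} V$ for $\tau \in \Gal(L/\Qp)$. One calls $V$ $L$-analytic if the summands with $\tau \neq \id$ are trivial. By \cite{Sen} this means that their Sen operators vanish. By the \emph{weights} of $V$ we mean its Sen weights at $\tau = \id$.

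Put $\BB_e := \BB_\cris^{\varphi=1}$. A two dimensional $V$ is trianguline if, after enlarging $E$, the module $\BB_e \otimes_{\Qp} V$ over the Bezout domain $\BB_e \otimes_{\Qp} E$ has a $G_L$-stable submodule of rank one. By \cite{Ber08} and \cite{Nak09} this agrees with the definition in terms of cyclotomic $(\varphi,\Gamma)$-modules. The property is invariant under twisting.

Let $\mathscr{R}_E$ be the Robba ring in the variable $Z$. A $(\varphi,\Gamma)$-module over $\mathscr{R}_E$ is $L$-analytic if every $\mathfrak{x} \in \Lie(\Gamma) = L$ acts as $\mathfrak{x}\nabla$, where $\nabla$ is the action of $1$. We will use the following known results.

\begin{fact}\phantomsection\label{facts}
\begin{itemize}
\item[i.] (\cite{KR} Thm.\ 1.6) Let $\Lambda$ be a local $o_L$-algebra of finite cardinality. Representations of $G_L$ on finite free $\Lambda$-modules are equivalent to \'etale $(\varphi,\Gamma)$-modules that are finite free over $\Lambda((Z))$. The equivalence respects tensor products and change of $\Lambda$. Forgetting $\Gamma$ corresponds to restricting to $G_{L_\infty}$.
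\item[ii.] (\cite{Ber16} Thm.\ D) Suppose that the module attached to a lattice in $V$, by i.\ and passage to the limit, is given by matrices with entries in $\mathscr{R}_E$. Let $D$ be the resulting module over $\mathscr{R}_E$. If $D$ is $L$-analytic, then so is $V$.
\item[iii.] (\cite{Por} Thm.\ A) In the situation of ii., the weights of $V$ are the eigenvalues of $\nabla$ on the fibre of $D$ at a primitive $\pi^n$-torsion point, for large $n$.
\item[iv.] (\cite{Por} Thm.\ B and \cite{FX} Prop.\ 1.9) In the situation of ii., suppose that $V$ is two dimensional and trianguline. Then, after enlarging $E$, there is a nonzero element of $D$ on which $\varphi$ and $\Gamma$ act by scalars in $E^\times$.
\end{itemize}
\end{fact}

\subsection{The variety $\mathfrak{D}_\an(\rhobar)$}

Let $\mathfrak{Y}$ be a rigid space that carries a family of representations of $G_L$. The Sen operator exists in families and commutes with base change (\cite{BC} \S4.1). The vanishing of its components at all $\tau \neq \id$ therefore defines a closed subspace $\mathfrak{Y}_\an \subseteq \mathfrak{Y}$. A point of $\mathfrak{Y}$ with values in a finite $E$-algebra lies in $\mathfrak{Y}_\an$ if and only if the corresponding representation is $L$-analytic.

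Let $\rhobar : G_L \to \GL_2(k_E)$ have only scalar endomorphisms, and let $\psi$ be the Teichm\"uller lift of its determinant. Let $\mathfrak{D}(\rhobar)$ and $\mathfrak{D}^\psi(\rhobar)$ be the generic fibres of its universal deformation ring and of the quotient $R^\psi$. We obtain the spaces $\mathfrak{D}_\an(\rhobar)$ and $\mathfrak{D}^\psi_\an(\rhobar)$.

\begin{lemma}\label{product}
If $e < p-1$, then twisting induces an isomorphism $\mathfrak{D}^\psi_\an(\rhobar) \times \mathfrak{X} \times \mathfrak{B} \cong \mathfrak{D}_\an(\rhobar)$.
\end{lemma}
\begin{proof}
As $p$ is odd, a deformation of the trivial character has a unique square root among such deformations. Hence $\mathfrak{D}(\rhobar) = \mathfrak{D}^\psi(\rhobar) \times \mathfrak{D}(1)$. The two factors contribute the traceless part and the scalar part of the Sen operator, so the $L$-analytic subspace is a product as well. The pro-$p$ completion of $L^\times$ is $\Zp \times (1+\pi o_L)$, and $\pi^{-1}\log$ identifies the second factor with $o_L$. Under class field theory the Sen weights of a character are, up to sign, the $\tau$-linear components of its derivative. Their vanishing for $\tau \neq \id$ says that the derivative is $L$-linear, which is the equation of $\mathfrak{X}$. So $\mathfrak{D}_\an(1) = \mathfrak{B} \times \mathfrak{X}$.
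\end{proof}

\subsection{Tangent spaces}\label{sec:tangent}

For an $L$-analytic representation $W$ we write $h^i(W) := \dim_E H^i(G_L,W)$ and
\[
 H^1_\an(W) := \ker\Big( H^1(G_L,W) \longrightarrow \bigoplus_{\tau \neq \id} H^1(G_L, \Cp \otimes_{\tau,L} W) \Big).
\]
This space classifies the $L$-analytic extensions of $E$ by $W$. Let $V$ be a point of $\mathfrak{D}^\psi_\an(\rhobar)$, and replace $E$ by its residue field. The tangent space of $\mathfrak{D}^\psi(\rhobar)$ at $V$ is $H^1(G_L,\ad^0 V)$ (cf.\ \cite{Kis03} \S9). The tangent space of $\mathfrak{D}^\psi_\an(\rhobar)$ is therefore $H^1_\an(\ad^0 V)$. We put
\[
 N(W) := \big( (\BB_\cris^+)^{\varphi=p} \otimes_{\Qp} W \big)^{G_L}.
\]

\begin{lemma}\label{duality}
We have $\dim_E H^1_\an(W) \leq \dim_E W + h^0(W) + \dim_E N(W^*)$.
\end{lemma}
\begin{proof}
The exact sequence $0 \to \Qp(1) \to (\BB_\cris^+)^{\varphi=p} \to \Cp \to 0$ gives a connecting map
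\[
 \delta : (\Cp \otimes_{\Qp} W^*)^{G_L} \longrightarrow H^1(G_L, W^*(1)).
\]
Its kernel has dimension $\dim N(W^*) - h^0(W^*(1)) = \dim N(W^*) - h^2(W)$. Its source contains the space $M := \bigoplus_{\tau \neq \id} (\Cp \otimes_{\tau,L} W^*)^{G_L}$, of dimension $(d-1)\dim W$. Let $m \in M$ and $h \in H^1_\an(W)$. Then $m \cup h = 0$ in $H^1(G_L, \Cp \otimes_{\Qp} E)$, and hence $\delta(m) \cup h = \pm\delta(m \cup h) = 0$. By Tate duality,
\[
 \dim H^1_\an(W) \leq h^1(W) - \dim \delta(M) \leq h^1(W) - (d-1)\dim W + \dim N(W^*) - h^2(W).
\]
We conclude with the formula $h^1(W) = d \dim W + h^0(W) + h^2(W)$.
\end{proof}

\begin{proposition}\label{tangent}
Let $V$ be a two dimensional $L$-analytic representation. Then
\[
 \dim_E H^1_\an(\ad^0 V) \leq 4 + h^0(\ad^0 V).
\]
If $V$ is not trianguline, then $\dim_E H^1_\an(\ad^0 V) \leq 3$.
\end{proposition}
\begin{proof}
The determinant is a nondegenerate quadratic form on $W := \ad^0 V$, so $W \cong W^*$. Let $L_0 := \BB_\cris^{G_L}$. For $n \in N(W)$ we have $\det n \in (L_0 \otimes_{\Qp} E)^{\varphi = p^2} = 0$. The map $L_0 \otimes_{\Qp} N(W) \to \mathrm{D}_\cris(W)$ is injective, and hence so is $\BB_\dR \otimes_{\Qp} N(W) \to \BB_\dR \otimes_{\Qp} W$. Choose an embedding $E \to \BB_\dR$. Then $\BB_\dR \otimes_E N(W)$ is a totally isotropic subspace of a nondegenerate quadratic space of dimension $3$. So $\dim N(W) \leq 1$, and Lemma \ref{duality} gives the first bound.

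Suppose that $0 \neq n \in N(W)$. Dividing $n$ by the period of $\Qp(1)$ we obtain a nonzero nilpotent endomorphism of $\BB_e \otimes_{\Qp} V$ on which $G_L$ acts through a character. Its kernel is $G_L$-stable of rank one, so $V$ is trianguline. If $V$ is not trianguline, then $N(W) = 0$. In that case $V$ is also absolutely irreducible, so $h^0(W) = 0$.
\end{proof}

\section{A hypergeometric equation on an annulus}

From here until the end of \S\ref{sec:components} we assume that $f \geq 3$ and $2e < p-1$. In particular, $p \geq 5$ and $\kappa \leq 1/4$. We also assume that $E$ contains an element $\varpi$ with $\varpi^{p-1} = p$.

\subsection{The parameters}

Fix $x_0, y_0, \alpha_0 \in k_E^\times$ with $\alpha_0 \neq 1$. In the ring $S := o_E[[X_1,X_2,X_3]]$ we have the units
\[
 x := [x_0] + X_1, \qquad y := [y_0] + X_2, \qquad \alpha := [\alpha_0] + X_3 .
\]
We extend $v$ to the Gauss valuation on $S[1/p]$, whose ring of integers is $S$. Define
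\[
 r := 1 + p + \frac{q-p^2}{2}, \qquad a := \frac{p\,x}{\varpi^2}, \qquad b := \frac{\varpi^2 y}{\pi}, \qquad c := q(b-a) - r, \qquad \eta := \frac{\kappa}{p+7}.
\]
Then $v(a) = 1 - 2\kappa$ lies in $(0,1)$ and $v(b) = 2\kappa - 1/e$ lies in $(-1,0)$. From $p \geq 5$ and $q \geq p^3$ we obtain
\begin{equation}\label{f:numerics}
 \frac{2}{5} < \frac{r}{q-1} \leq \frac{1}{2}, \qquad \eta < \frac{1}{4p} < \kappa < \frac{1}{e}, \qquad q\eta > 2 .
\end{equation}

\begin{lemma}\label{valuations}
For $i \in \ZZ$ the following elements are units of $S[1/p]$ with the stated valuations.
\begin{itemize}
\item[i.] $b+i$, $b+c+i$, and $b-a+i$ have valuation $v(b)$.
\item[ii.] $a+i$ and $a+c+1+i$ have valuation $1-2\kappa$ if $p \mid i$, and $0$ otherwise.
\item[iii.] $c+i$ has valuation $\min\big(v(2i-2-2p+p^2), v(qb)\big)$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $2(c+i) = (2i-2-2p+p^2) + q(2b-2a-1)$. The second summand has valuation $v(qb)$, which is greater than $2$ and is not an integer. With this, each element in the list is a sum in which one term has strictly smaller valuation than the others. That term lies in $E^\times S^\times$.
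\end{proof}

For a Laurent series $u = \sum_{m \in \ZZ} u_m Z^m$ over $S[1/p]$ and for $s \geq 0$ we put
\[
 v_s(u) := \inf_m \Big( v(u_m) + \frac{ms}{q-1} \Big).
\]
Thus $v_s$ is the Gauss valuation of the circle $v(Z^{q-1}) = s$. For an interval $I \subseteq (0,\infty)$ let $\OO^I$ be the ring of Laurent series that converge for $v_s$ for every $s \in I$, and write $\OO^s := \OO^{[s,s]}$. The group $\Gamma$ acts isometrically on each $\OO^s$. We put
\[
 z := -\pi Z^{1-q}, \qquad\text{so that}\qquad \varphi(Z) = Z^q(1-z) \quad\text{and}\quad v_s(z) = \tfrac{1}{e} - s .
\]
If $I \subseteq (0,1/e)$, then $\varphi$ maps $\OO^{qI}$ to $\OO^I$, and $v_s(\varphi(u)) \geq v_{qs}(u)$ for $s \in I$. We work on the annulus that belongs to $[\eta,q\eta]$. We call $s = \eta$ its outer circle and $s = q\eta$ its inner circle. The function $1-z$ is invertible on both.

For $2 \times 2$ matrices we use the weighted valuation
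\[
 w_s(M) := \min\big( v_s(M_{11}),\ v_s(M_{12}) + \kappa,\ v_s(M_{21}) - \kappa,\ v_s(M_{22}) \big).
\]
This is $v_s$ applied to the conjugate of $M$ by $\diag(\varpi,1)$, so $w_s(MM') \geq w_s(M) + w_s(M')$.

\begin{lemma}\label{binomial}
Let $\mu \in S[1/p]$ with $v(\mu) \geq v(b)$. If $v_s(u-1) > 1/e - \kappa$, then the series $u^\mu := \sum_i \binom{\mu}{i}(u-1)^i$ converges for $v_s$, and $v_s(u^\mu - 1) > 0$. The map $u \mapsto u^\mu$ is multiplicative on such $u$.
\end{lemma}
\begin{proof}
We have $v\big(\binom{\mu}{i}\big) \geq i(v(b) - \kappa) = -i(1/e - \kappa)$. Multiplicativity is an identity of power series that converge in this range.
\end{proof}

\subsection{The local solutions}

Let $\vartheta := z\,d/dz$. We consider the hypergeometric system
\[
 \vartheta Y_1 = (\vartheta + a) Y_2, \qquad (\vartheta - c) Y_2 = z(\vartheta + b) Y_1 .
\]
In matrix form it reads
\begin{equation}\label{f:system}
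 \vartheta Y = BY \qquad\text{with}\qquad B := \frac{1}{1-z}\begin{pmatrix} bz & a+c \\ bz & c+az \end{pmatrix}.
\end{equation}
Its exponents are $\{0,c\}$ at $z=0$, $\{0,-a-b-c\}$ at $z=1$, and $\{a,b\}$ at $z=\infty$. A formal series $\sum_n (u_n,u_n')z^n$ is a solution if and only if
\[
 n u_n = (n+a)u_n' \qquad\text{and}\qquad (n-c)u_n' = (n-1+b)u_{n-1}.
\]
We solve these recursions for $n \in \ZZ_{\geq 0}$, $c + \ZZ_{\geq 0}$, $-b - \ZZ_{\geq 0}$, and $-a - \ZZ_{\geq 0}$. With $(u)_j := u(u+1)\cdots(u+j-1)$ put
\begin{align*}
 g_j &:= \frac{(a+1)_j\,(b)_j}{j!\,(1-c)_j}, & h_j &:= \frac{(a+c)_{j+1}\,(b+c)_j}{j!\,(c)_{j+1}}, \\
 g_j' &:= \frac{(b)_j\,(b+c)_j}{j!\,(b-a)_j}, & h_j' &:= \frac{(a+1)_j\,(a+c)_j}{j!\,(a-b+1)_j}.
\end{align*}
These lie in $S[1/p]$ by Lemma \ref{valuations}. We find the formal solutions $F_\out \diag(1,z^c)$ and $F_\inn \diag(z^{-b},z^{-a})$ of \eqref{f:system}, where
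\[
 F_\out := \sum_{j \geq 0} \begin{pmatrix} g_j & h_j \\ \frac{j}{a+j}\,g_j & \frac{c+j}{a+c+j}\,h_j \end{pmatrix} z^j,
 \qquad
 F_\inn := \sum_{j \geq 0} \begin{pmatrix} g_j' & \frac{j}{a+j}\,h_j' \\ \frac{b+j}{b-a+j}\,g_j' & h_j' \end{pmatrix} z^{-j}.
\]

\begin{lemma}\label{coefficients}
Put $\ell_j := \max\big(\kappa, \frac{j-p-1}{4p}\big)$. Then:
\begin{itemize}
\item[i.] $v(\pi^j g_j) \geq \kappa + \ell_j$ for $j \geq 1$;
\item[ii.] $v(\pi^j h_j) \geq \ell_j$ for $j \notin \{0,1,p+1\}$;
\item[iii.] $h_0$, $-\pi h_1$, and $\pi^{p+1}h_{p+1}$ lie in $S$, and modulo $\pi_E$ they are congruent to $1$, $xy$, and $2x^2y^{p+1}$, respectively.
\end{itemize}
\end{lemma}
\begin{proof}
We use Lemma \ref{valuations} throughout, together with $v(\pi b) = 2\kappa$ and $p\kappa = 1+\kappa$.

i. We have
\[
 v(\pi^j g_j) = 2j\kappa - \sum_{i=1}^j \big(v(i) - v(a+i)\big) - \sum_{i=1}^j v(c-i).
\]
If $j < p-1$, both sums vanish and the claim is clear. Otherwise write $j = np-1+m$ with $n \geq 1$ and $0 \leq m < p$. The first sum is at most $2n\kappa + v(n!) \leq (3n-1)\kappa$. In the second sum only the indices $i = kp-1$ with $1 \leq k \leq n$ contribute, each by at most $1 + v(2k+2-p)$. The numbers $2k+2-p$ are distinct, odd, greater than $-p$, and less than $2n$. So the second sum is at most $n + v((2n-1)!) \leq n + (2n-2)\kappa$. This gives
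\[
 v(\pi^j g_j) \geq (n-1)(1-3\kappa) + (1-2\kappa) + 2m\kappa \geq 2\kappa + \frac{j-p+1}{4p} \geq \kappa + \ell_j .
\]

ii. Write $j = np+m$ with $n \geq 0$ and $1 \leq m \leq p$. We have
\[
 v(\pi^j h_j) = 2j\kappa - v(j!) - \sum_{i=0}^j \big(v(c+i) - v(a+c+i)\big).
\]
Only the indices $i = kp+1$ with $0 \leq k \leq n$ contribute to the sum, each by at most $2\kappa + v(2k+p-2)$. Hence
\[
 v(\pi^j h_j) \geq 2n + 2(m-1)\kappa - v(j!) - v\big((2n+p-2)!\big).
\]
For $n = 0$ this is at least $(m-1)\kappa$, which suffices. Let $n \geq 1$. Then $v((2n+p-2)!) \leq 1 + (2n-2)\kappa$. We also have $v(j!) \leq (np-1)\kappa$ if $m < p$, and $v(j!) \leq (np+p-1)\kappa$ if $m = p$. Therefore
\[
 v(\pi^j h_j) \geq (n-1)(1-3\kappa) + \begin{cases} 2(m-1)\kappa & \text{if $m<p$,} \\ 1-\kappa & \text{if $m=p$.} \end{cases}
\]
The right hand side is at least $\frac{n-1}{4} + \frac{m-1}{4p} = \frac{j-p-1}{4p}$. It is at least $\kappa$ unless $n = m = 1$.

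iii. Write $u \sim u'$ if $u/u' \in 1 + \pi_E S$. We have $b+c+i \sim b$ for all $i$, and $a+c+i \sim c+i$ for $i \not\equiv 1 \bmod p$. Moreover,
\[
 a+c+1 \sim a+c+p+1 \sim a, \qquad c+1 \sim -p, \qquad c+p+1 \sim p^2/2, \qquad (p+1)! \sim -p .
\]
It follows that $h_0 \sim 1$, that $-\pi h_1 \sim \pi ab/p = xy$, and that
\[
 -\pi^p h_{p+1}/h_1 \sim 2a(\pi b)^p/p^3 = 2xy^p . \qedhere
\]
\end{proof}

We now pass to the variable $Z$ and change the frame. Put
\[
 J := \diag(1,Z^r), \qquad H_\out := J F_\out J^{-1}, \qquad H_\inn := J F_\inn J^{-1}.
\]
So the upper right entries are multiplied by $Z^{-r}$ and the lower left entries by $Z^r$. We also use the notation
\[
 h(\beta,\beta') := Z^{-r}\big(1 + \beta Z^{1-q} + \beta' Z^{(p+1)(1-q)}\big).
\]

\begin{proposition}\phantomsection\label{estimates}
\begin{itemize}
\item[i.] $H_\out$ has entries in $S[[Z^{-1}]] \cap \OO^\eta$ and satisfies $w_\eta(H_\out - 1) > 0$. Modulo $\pi_E$ it is congruent to $\left(\begin{smallmatrix} 1 & h(xy,\,2x^2y^{p+1}) \\ 0 & 1 \end{smallmatrix}\right)$.
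\item[ii.] $H_\inn$ has entries in $\OO^{q\eta}$ and satisfies $w_{q\eta}(H_\inn - 1) > \kappa$.
\end{itemize}
\end{proposition}
\begin{proof}
The factors $\frac{j}{a+j}$, $\frac{c+j}{a+c+j}$, and $\frac{b+j}{b-a+j}$ lie in $S$. The second one has valuation $2\kappa$ for $j = 1$ and larger valuation for $j = p+1$.

i. Since $r < q-1$, no positive power of $Z$ occurs. Integrality and the congruence follow from Lemma \ref{coefficients}. By the same lemma and \eqref{f:numerics}, the $j$th term of $H_\out - 1$ has $w_\eta \geq \ell_j - (j+\frac12)\eta$. For $j \leq p+6$ this is positive by the definition of $\eta$. For $j \geq p+6$ we have $\ell_j \geq \kappa + \frac{j-p-6}{4p}$, because $\frac{5}{4p} \geq \kappa$. As $\eta < \frac{1}{4p}$, the bound stays positive and tends to infinity.

ii. We have $v(g_j') \geq j(\kappa - 1/e)$ and $v(h_j') \geq j(1/e - 3\kappa)$. Hence
\[
 v_{q\eta}(g_j' z^{-j}) \geq j(q\eta - 2 + \kappa), \qquad v_{q\eta}(h_j' z^{-j}) \geq j(q\eta - 3\kappa).
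\]
Since $q\eta > 2$, both bounds tend to infinity and exceed $\kappa$ for $j \geq 1$. This settles the diagonal entries. By \eqref{f:numerics} the lower left entry contributes at least $\frac25 q\eta - \kappa$ to $w_{q\eta}$. The upper right entry starts with $j=1$, so it contributes at least $(q\eta - 3\kappa) - \frac12 q\eta + \kappa$. Both numbers exceed $\kappa$.
\end{proof}

Multiplying the solutions of \eqref{f:system} by $Z^{-qb}J$ turns them into solutions of $\partial_C Y = 0$, where
\[
 \partial_C := \frac{d}{dZ} - Z^{-1}C, \qquad C := (1-q)JBJ^{-1} + \diag(0,r) - qb .
\]
Put $\nu := \diag(-b,-a-c)$. The definition of $c$ was made so that these solutions are $H_\inn Z^\nu$ and $H_\out Z^{q\nu}$, up to constant factors. Indeed, the exponents of $Z$ in the first columns are $-qb + (q-1)b = -b$ and $-qb$. In the second columns they are
\[
 -qb + r + (q-1)a = -a-c \qquad\text{and}\qquad -qb + r + (1-q)c = -q(a+c).
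\]
In other words, on the inner and on the outer circle we have, respectively,
\begin{equation}\label{f:diagonal}
 H_\inn^{-1} \circ \partial_C \circ H_\inn = \frac{d}{dZ} - \frac{\nu}{Z}
 \qquad\text{and}\qquad
 H_\out^{-1} \circ \partial_C \circ H_\out = \frac{d}{dZ} - \frac{q\nu}{Z}.
\end{equation}

\subsection{The action of $\Gamma$}

For $\gamma \in \Gamma$ let $\zeta$ be the $(q-1)$st root of unity with $\gamma \equiv \zeta \bmod \pi$, and put
\[
 \epsilon_\gamma := \frac{\gamma(Z)}{\zeta Z}, \qquad D_\gamma := \diag(1,\zeta^{-r}).
\]
The series $\gamma(Z) - \zeta Z$ vanishes at the $\pi$-torsion points, so it is divisible by $\varphi(Z)$ in $o_L[[Z]]$. Hence $v_{q\eta}(\epsilon_\gamma - 1) \geq 1/e$ and $v_\eta(\epsilon_\gamma - 1) \geq \eta$. The latter implies $v_\eta(\epsilon_\gamma^q - 1) \geq \min(1,q\eta) = 1$. The powers in the next statement are therefore defined by Lemma \ref{binomial}.

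\begin{proposition}\label{gamma}
There is a continuous cocycle $\gamma \mapsto G_\gamma \in \GL_2(\OO^{[\eta,q\eta]})$ such that
\begin{align*}
 G_\gamma &= H_\inn\, D_\gamma\, \epsilon_\gamma^{-\nu}\, \gamma(H_\inn)^{-1} && \text{on the inner circle,} \\
 G_\gamma &= H_\out\, D_\gamma\, (\epsilon_\gamma^q)^{-\nu}\, \gamma(H_\out)^{-1} && \text{on the outer circle.}
\end{align*}
For the action $m \mapsto G_\gamma\gamma(m)$, an element $\mathfrak{x} \in \Lie(\Gamma) = L$ acts as $\mathfrak{x} \cdot (t/t')\,\partial_C$.
\end{proposition}
\begin{proof}
Let $T_n$ be the result of applying $\partial_C^n/n!$ to the identity matrix. Then $(1-z)^n T_n$ is a matrix of Laurent polynomials. Let $\Delta \in \varphi(Z)\,o_L[[Z]]$. Every term of the series $\sum_n \Delta^n T_n$ has entries in $\OO^{[\eta,q\eta]}$. So the series converges in this ring as soon as it converges on the two boundary circles.

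On either circle let $(H,\mu)$ be the corresponding pair $(H_\inn,\nu)$ or $(H_\out,q\nu)$. By \eqref{f:diagonal} and the Leibniz rule, $\sum_n \Delta^n T_n$ is the Cauchy product
\[
 H \cdot \sum_{i \geq 0} \binom{-\mu}{i}\Big(\frac{\Delta}{Z}\Big)^i \cdot \sum_{j \geq 0} \frac{\Delta^j}{j!}\,\frac{d^j H^{-1}}{dZ^j}.
\]
We have $v_s(\Delta/Z) \geq \min(s,1/e) > 0$, so the last factor converges to $H(Z+\Delta)^{-1}$. On the inner circle the middle factor converges by Lemma \ref{binomial}. For the outer circle, note that $(1+X)^q - 1$ has valuation at least $1$ on the disk $v(X) \geq \eta$. So the power series $(1+X)^{-q\nu} = ((1+X)^q)^{-\nu}$ converges on this disk, and the middle factor converges there as well.

For $\gamma \in 1 + \pi o_L$ we define $G_\gamma := \sum_n (\gamma(Z) - Z)^n T_n$. The two formulas have just been proved for such $\gamma$. We then put $G_{\zeta\gamma} := D_\zeta\,\zeta(G_\gamma)$. Since $\zeta$ fixes $z$, we have $D_\zeta\,\zeta(H) = H D_\zeta$, and the formulas hold on all of $\Gamma$. The cocycle relation can be checked on the inner circle, where it follows from $\epsilon_{\gamma\gamma'} = \epsilon_\gamma\,\gamma(\epsilon_{\gamma'})$.

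The case $\Delta = \varphi(Z)$ shows that $\varphi(Z)^n T_n \to 0$. So, for $\gamma \in 1 + \pi o_L$, the matrix $G_\gamma$ is a convergent power series in $(\gamma(Z) - Z)/\varphi(Z)$. This gives continuity. Finally, $\mathfrak{x}$ acts on $Z$ by $\mathfrak{x}\,t/t'$, and $T_1 = -Z^{-1}C$. This gives the derived action.
\end{proof}

\section{Construction of $(\varphi,\Gamma)$-modules}

\subsection{The Frobenius matrix}

Put $\Phi := \diag(\alpha,1)$. Over $\OO^\eta$ we define
\[
 P_0 := H_\out\,\Phi\,(1-z)^{-\nu} \qquad\text{and}\qquad P := P_0\,\varphi(H_\inn)^{-1}.
\]
Formally, $P$ carries $\varphi(H_\inn Z^\nu)$ to $H_\out Z^{q\nu}\Phi$.

\begin{lemma}\label{commute}
We have $G_\gamma\,\gamma(P) = P\,\varphi(G_\gamma)$ over $\OO^\eta$ for every $\gamma \in \Gamma$.
\end{lemma}
\begin{proof}
Use the outer formula of Prop.\ \ref{gamma} on the left and the inner formula on the right. Both sides take the form $H_\out\,\Phi\,D_\gamma\,u^{-\nu}\,\gamma\varphi(H_\inn)^{-1}$, with $u = \epsilon_\gamma^q\,\gamma(1-z)$ on the left and $u = (1-z)\,\varphi(\epsilon_\gamma)$ on the right. Both values of $u$ are equal to $\gamma\varphi(Z)/\zeta Z^q$.
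\end{proof}

\begin{proposition}\label{normal}
There is a matrix $U \in \GL_2(\OO^{[\eta,q\eta]})$ with $w_\eta(U-1) > 0$ such that $Q := U^{-1}P\varphi(U)$ has the following properties:
\begin{itemize}
\item[i.] $Q$ has entries in $S[[Z^{-1}]]$, and $w_s(Q-\Phi) > 0$ for $0 \leq s \leq \eta$;
\item[ii.] $Q \equiv \begin{pmatrix} \alpha & h(xy,\,2x^2y^{p+1}) \\ 0 & 1 \end{pmatrix} \bmod \pi_E$.
\end{itemize}
\end{proposition}
\begin{proof}
By Prop.\ \ref{estimates}.i and Lemma \ref{binomial}, the matrix $P_0$ has both properties. By Prop.\ \ref{estimates}.ii there is a $\delta > \kappa$ with $w_\eta(P-P_0) \geq \delta$. We look for $U = 1 + M$ and $Q = P_0 + M'$, where $M$ involves only positive and $M'$ only nonpositive powers of $Z$. The equation $UQ = P\varphi(U)$ becomes
\[
 M\Phi + M' = (P-P_0) + P\varphi(M) - M(P_0-\Phi) - MM'.
\]
The map $(M,M') \mapsto M\Phi + M'$ is an isometric bijection onto the matrices over $\OO^\eta$. We have $w_\eta(P) \geq 0$, $w_\eta(P_0-\Phi) > 0$, and $w_\eta(\varphi(M)) \geq w_{q\eta}(M) \geq w_\eta(M) + \eta$. So the right hand side defines a contraction of the set of pairs with $w_\eta(M), w_\eta(M') \geq \delta$. Let $(M,M')$ be its fixed point.

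We have $w_s(M) \geq \delta$ for $s \geq \eta$, so $U$ is invertible over $\OO^{[\eta,q\eta]}$. We have $w_s(M') \geq \delta$ for $0 \leq s \leq \eta$. Since $\delta > \kappa$, the entries of $M'$ lie in $\pi_E S[[Z^{-1}]]$. So $Q$ inherits i.\ and ii.\ from $P_0$.
\end{proof}

\subsection{The family of Galois representations}

We will use the following observation several times.

\begin{remark}\label{constant}
Let $\Lambda$ be a ring and $\lambda \in \Lambda$. If $u \in \Lambda((Z))$ satisfies $u(Z) = \lambda u(Z^q)$, then $u \in \Lambda$ and $(\lambda-1)u = 0$. Indeed, $u_m = 0$ if $q \nmid m$, and $u_{qm} = \lambda u_m$.
\end{remark}

Put $A_\gamma := U^{-1}G_\gamma\,\gamma(U)$. This is a cocycle with values in $\GL_2(\OO^{[\eta,q\eta]})$. By Lemma \ref{commute} and Prop.\ \ref{gamma},
\begin{equation}\label{f:AQ}
 A_\gamma\,\gamma(Q) = Q\,\varphi(A_\gamma) \qquad\text{and}\qquad w_\eta(A_\gamma - D_\gamma) > 0 .
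\end{equation}

\begin{proposition}\label{integral}
The entries of $A_\gamma$ lie in $\OO^{(0,q\eta]}$ and have all their coefficients in $S$.
\end{proposition}
\begin{proof}
By Prop.\ \ref{normal}.i the matrix $Q$ is invertible over $\OO^{(0,\eta]}$, with $w_s(Q^{\pm 1}) \geq 0$ for $s \leq \eta$. Consider the equality of Laurent series $A_\gamma = Q\,\varphi(A_\gamma)\,\gamma(Q)^{-1}$. Its right hand side converges on $[\eta/q,\eta]$, so $A_\gamma$ converges on $[\eta/q,q\eta]$. By induction $A_\gamma$ converges on $(0,q\eta]$, and $w_{\eta/q^n}(A_\gamma) \geq 0$ for all $n \geq 0$. Letting $n$ tend to infinity we get $w_0(A_\gamma) \geq 0$.

Thus three of the entries have coefficients in $S$, and the upper right entry $u$ has bounded coefficients. The upper right entry of the equation in \eqref{f:AQ} shows that $u\,\gamma(Q_{22}) - Q_{11}\,\varphi(u)$ has coefficients in $S$. Suppose that $u$ does not. Choose $n \geq 1$ minimal such that $\pi_E^n u$ does. The reduction $\overline{u} \in (S/\pi_E)((Z))$ of $\pi_E^n u$ is nonzero and satisfies $\overline{u}(Z) = \alpha\overline{u}(Z^q)$. Since $\alpha - 1$ is a unit, this contradicts Remark \ref{constant}.
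\end{proof}

The map $\gamma \mapsto A_\gamma$ is continuous for $v_\eta$. If a series with coefficients in $S$ has large $v_\eta$, then modulo a given power of $p$ it is divisible by a high power of $Z$. So $Q$ and $(A_\gamma)_\gamma$ define an \'etale $(\varphi,\Gamma)$-module over $\Lambda((Z))$ for every finite quotient $\Lambda$ of $S$. Fact \ref{facts}.i and passage to the limit give a continuous representation
\[
 \rho_S : G_L \longrightarrow \GL_2(S).
\]
A point $\xi$ of $\mathfrak{B}^3$ is an $o_E$-algebra homomorphism from $S$ to the ring of integers of a finite extension of $E$. We write $V_\xi$ for the corresponding specialization of $\rho_S$. The map $\xi$ does not decrease valuations, and it preserves the valuations of the units of $S[1/p]$. So all the formulas and estimates above remain valid after specialization. We use the same letters for the specialized objects.

\subsection{Weights and triangulations}

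\begin{proposition}\label{weights}
For every $\xi$ the representation $V_\xi$ is $L$-analytic, with weights $0$ and $a+b+c$. No twist of $V_\xi$ is Hodge-Tate.
\end{proposition}
\begin{proof}
Over $[\eta,q\eta]$ the matrix $U$ identifies the action of $\Gamma$ with the one in Prop.\ \ref{gamma}, whose derivative is $L$-linear. The Frobenius structure carries this property to each interval $q^{-n}[\eta,q\eta]$. So $V_\xi$ is $L$-analytic by Fact \ref{facts}.ii.

The primitive $\pi^n$-torsion points lie on the circle $s = 1/(eq^{n-1})$. This value of $s$ lies in $[\eta,q\eta]$ for $n=1$ and is less than $\eta$ for $n \geq 2$. Since $Q$ is invertible on $(0,\eta]$, the eigenvalues of $\nabla$ at these points do not depend on $n$. For $n=1$ we have $z=1$. There the operator $(t/t')\,\partial_C$ acts on the fibre by a conjugate of $\left(\begin{smallmatrix} b & a+c \\ b & a+c \end{smallmatrix}\right)$. Fact \ref{facts}.iii gives the weights. Their difference has valuation $v(b) < 0$, so it is not an integer.
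\end{proof}

\begin{proposition}\label{nontri}
For every $\xi$ the representation $V_\xi$ is not trianguline.
\end{proposition}
\begin{proof}
Suppose that it is. After enlarging $E$, Fact \ref{facts}.iv gives $0 \neq m \in \mathscr{R}_E^2$ and scalars $\lambda \neq 0$ and $\lambda'$ with $Q\varphi(m) = \lambda m$ and $\nabla m = \lambda' m$.

\textit{Step 1: $m$ converges on $(0,q\eta]$.} Suppose that $m$ converges on $(0,s]$ with $s \leq \eta$. Then so does $\varphi(m) = \lambda Q^{-1}m$. Since $s < 1/e$, the map $[\pi]$ is finite flat of degree $q$ from the annulus $(0,s]$ onto the annulus $(0,qs]$. Taking the trace along this map shows that $m$ converges on $(0,qs]$. We start with $s = \eta/q^n$ for large $n$ and iterate.

\textit{Step 2: On each boundary circle, $Um$ is a multiple of a column of $H_\inn$, resp.\ $H_\out$.} We have $\partial_C(Um) = \lambda'(t'/t)\,Um$, and $t$ has no zeros on the two circles. With $(H,\mu)$ as in the proof of Prop.\ \ref{gamma}, let $n_1,n_2$ be the coordinates of $H^{-1}Um$. By \eqref{f:diagonal},
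\[
 \frac{dn_i}{dZ} = \Big(\frac{\mu_i}{Z} + \lambda'\frac{t'}{t}\Big)\,n_i .
\]
So each $n_i$ is either zero or a unit. If both were units, the Laurent series $n_1/n_2$ would be an eigenvector of $Z\,d/dZ$, and $\mu_1 - \mu_2$ would be an integer. But its valuation is $v(b)$ or $v(qb)$, and neither of these is an integer.

\textit{Step 3: The system \eqref{f:system} is reducible.} The vector $J^{-1}Um$ determines a line subbundle of the trivial bundle on the annulus $[\eta,q\eta]$. The projective line is admissibly covered by this annulus and two closed disks, which meet it in its boundary circles. The matrix $F_\inn$ converges and is invertible on the disk around $Z=0$, and so is $F_\out$ on the disk around $Z=\infty$. By Step 2 the subbundle extends over each disk as the span of a column. By rigid GAGA it is algebraic. Its direction is a rational function of $Z$. On the disks this is a function of $z$, so it is a rational function of $z$. We have found a line in $E(z)^2$ that is stable under $\vartheta - B$.

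\textit{Step 4: Contradiction.} By the residue theorem, the exponents of this line at $z = 0,1,\infty$ add up to an integer. Each of them is an exponent of \eqref{f:system}. The eight possible sums are $\pm a$, $\pm b$, $\pm(a+c)$, and $\pm(b+c)$. By Lemma \ref{valuations} none of them is an integer.
\end{proof}

\section{Components and lifts}

\subsection{The reduction modulo $p$}

The three exponents that occur in $h(\beta,\beta')$ are $-r$, $-r-(q-1)$, and $-r-(p+1)(q-1)$. Their $p$-adic valuations are $0$, $1$, and $2$. As $f \geq 3$, none of them is divisible by $q$.

\begin{lemma}\label{rigid}
Let $\Lambda$ be a finite local $k_E$-algebra with residue field $k_E$. Let $\lambda \in \Lambda$ lift $1$, and let $\alpha_1,\alpha_2 \in \Lambda$ lift $\alpha_0$. For $i = 1,2$ let
\[
 Q_i = \begin{pmatrix} \alpha_i & h(\beta_i,\beta_i') \\ 0 & 1 \end{pmatrix} \qquad\text{with $\beta_i,\beta_i' \in \Lambda$.}
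\]
If $T \in \GL_2(\Lambda((Z)))$ satisfies $TQ_1 = \lambda Q_2\,\varphi(T)$, then $\lambda = 1$, $Q_1 = Q_2$, and $T$ is a scalar in $\Lambda^\times$.
\end{lemma}
\begin{proof}
The lower left entry gives $\alpha_1 T_{21} = \lambda\varphi(T_{21})$, so $T_{21} = 0$ by Remark \ref{constant}. Then $T_{11}$ and $T_{22}$ are units. They satisfy $T_{22} = \lambda\varphi(T_{22})$ and $\alpha_1 T_{11} = \lambda\alpha_2\varphi(T_{11})$. So they are constant, $\lambda = 1$, and $\alpha_1 = \alpha_2$. The remaining entry reads
\[
 T_{11}\,h(\beta_1,\beta_1') - T_{22}\,h(\beta_2,\beta_2') = \alpha_1\varphi(T_{12}) - T_{12}.
\]
If $T_{12}$ had a pole, the lowest term on the right would have an exponent divisible by $q$. No such term occurs on the left. So $T_{12}$ has no pole, and both sides vanish. This gives $T_{12} = 0$, $T_{11} = T_{22}$, $\beta_1 = \beta_2$, and $\beta_1' = \beta_2'$.
\end{proof}

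Let $\rhobar$ be the reduction of $\rho_S$ modulo the maximal ideal $\mathfrak{m}_S$.

\begin{corollary}\label{residual}
The representation $\rhobar$ is a nonsplit extension of two distinct characters. Up to isomorphism it depends only on $\alpha_0$, $x_0y_0$, and $y_0^{p-1}$.
\end{corollary}
\begin{proof}
The matrix $Q$ is upper triangular modulo $\pi_E$. So is $A_\gamma$, because $w_0(A_\gamma) \geq 0$. The two characters are distinct because $\alpha_0 \neq 1$. The extension does not split because, as in the last proof, $h(\beta,\beta')$ is not of the form $\alpha_0\varphi(u) - u$.

By Prop.\ \ref{normal}.ii the reduction $\overline{Q}$ of $Q$ modulo $\mathfrak{m}_S$ depends only on the three listed quantities. Suppose that two choices of $(x_0,y_0)$ give the same $\overline{Q}$, with cocycles $\overline{A}_\gamma$ and $\overline{A}'_\gamma$. Then $T := \overline{A}'_\gamma\overline{A}_\gamma^{-1}$ satisfies $T\overline{Q} = \overline{Q}\varphi(T)$, so it is a scalar by Lemma \ref{rigid}. By \eqref{f:AQ} the upper left entries of both cocycles have constant term $1$. Hence $T = 1$.
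\end{proof}

\subsection{The components of $\mathfrak{D}_\an(\rhobar)$}\label{sec:components}

By Cor.\ \ref{residual} the representation $\rhobar$ has only scalar endomorphisms. Let $\chi_S : G_L \to 1 + \mathfrak{m}_S$ be the square root of $\psi^{-1}\det\rho_S$. The deformation $\rho_S \otimes \chi_S^{-1}$ has determinant $\psi$, so it defines a homomorphism $R^\psi \to S$.

\begin{proposition}\label{surjective}
The homomorphism $R^\psi \to S$ is surjective.
\end{proposition}
\begin{proof}
Let $\Lambda$ be the quotient of $S$ by $\mathfrak{m}_S^2$ and by the image of the maximal ideal of $R^\psi$. We have to show that $\Lambda = k_E$. Over $\Lambda$ we have $\rho_S \cong \rhobar \otimes \chi_S$. Since $\det Q \equiv \alpha \bmod \pi_E$, the $\varphi$-module of $\chi_S$ over $\Lambda((Z))$ is given by the constant $\lambda := (\alpha/\alpha_0)^{1/2}$. So there is a $T \in \GL_2(\Lambda((Z)))$ with $TQ = \lambda\overline{Q}\varphi(T)$.

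By Lemma \ref{rigid} and Prop.\ \ref{normal}.ii, the images of $\alpha$, $xy$, and $x^2y^{p+1}$ in $\Lambda$ lie in $k_E$. Then so does the image of $y^{p-1}$. As $p-1$ is invertible, the same follows for $y$, and then for $x$. Hence $X_1$, $X_2$, and $X_3$ vanish in $\Lambda$.
\end{proof}

\begin{theorem}\label{component}
The closed immersion $\mathfrak{B}^3 \to \mathfrak{D}^\psi(\rhobar)$ defined by $R^\psi \to S$ is an isomorphism onto a connected component of $\mathfrak{D}^\psi_\an(\rhobar)$. No point of this component is trianguline or a twist of a Hodge-Tate representation.
\end{theorem}
\begin{proof}
Every $V_\xi$ is $L$-analytic by Prop.\ \ref{weights}. So is the specialization of $\chi_S$, whose square is $\psi^{-1}\det V_\xi$. Since $\mathfrak{B}^3$ is reduced, the immersion factors through $\mathfrak{D}^\psi_\an(\rhobar)$. The last assertion follows from Prop.\ \ref{weights} and Prop.\ \ref{nontri}.

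By Prop.\ \ref{tangent}, the local ring of $\mathfrak{D}^\psi_\an(\rhobar)$ at a point of the image has embedding dimension at most $3$. It surjects onto a regular local ring of dimension $3$, so this surjection is an isomorphism. The support of the ideal sheaf of the image is therefore a closed analytic subset disjoint from the image, and the two cover $\mathfrak{D}^\psi_\an(\rhobar)$. So the image is a connected component.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
By Thm.\ \ref{component} and Lemma \ref{product}, each choice of $(x_0,y_0,\alpha_0)$ gives a connected component $\mathfrak{C} \cong \mathfrak{B}^3 \times \mathfrak{X} \times \mathfrak{B}$ of $\mathfrak{D}_\an(\rhobar)$. It has property (ii) of Theorem A, because that property is invariant under twisting. Its part with determinant $\psi$ is the generic fibre of the quotient $S$ of $R^\psi$, as claimed in Theorem B.

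It remains to count. By Cor.\ \ref{residual} the triples $(i^{-1}x_0, iy_0, \alpha_0)$, for $i \in \Fp^\times$, all give the same $\rhobar$. Let $\lambda_1,\lambda_2$ be the weights of a point of the component attached to $i$. By Prop.\ \ref{weights}, the element $\big(\pi\varpi^{-2}(\lambda_1-\lambda_2)\big)^2$ is a unit with reduction $i^2y_0^2$. This takes $(p-1)/2$ values, so at least $(p-1)/2$ of the components are distinct.
\end{proof}

\subsection{Residual representations without lifts}

We drop the assumptions on $e$ and $f$.

\begin{proof}[Proof of Theorem C]
Let $\mathcal{Z}$ be the space of continuous cocycles $G_L \to \Fpbar(\chi)$. By the Euler characteristic formula it has dimension at least $d+1 \geq 8$. Let $\mathcal{Z}_0 \subseteq \mathcal{Z}$ be the set of those $\beta$ for which $\left(\begin{smallmatrix} \chi & \beta \\ 0 & 1 \end{smallmatrix}\right)$ has a lift as in the statement. This set is stable under adding coboundaries. It therefore suffices to show that its Zariski closure has dimension at most $7$.

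Enlarge $E$ so that $\chi$ takes values in $k_E$ and so that there is a $\lambda \in E$ with $0 < 2v(\lambda) \leq 1/e_0$. Let $[\chi]$ be the Teichm\"uller lift of $\chi$. Consider the generic fibre of the framed deformation ring of $\chi \oplus 1$ with determinant $[\chi]$. The lifts that are congruent to $[\chi] \oplus 1$ modulo $\lambda$ form an affinoid subdomain $\mathfrak{U}$. The tangent space of $\mathfrak{U}_\an$ at a point $V$ consists of the cocycles whose class lies in $H^1_\an(\ad^0 V)$. The coboundaries form a space of dimension $3 - h^0(\ad^0 V)$. So $\dim \mathfrak{U}_\an \leq 7$ by Prop.\ \ref{tangent}. The reduction $\widetilde{\mathfrak{U}}_\an$ of this affinoid is of finite type over $k_E$ and has the same dimension (\cite{BGR} \S6.3.4).

Choose $\sigma_1,\ldots,\sigma_n \in G_L$ such that evaluation at these elements embeds $\mathcal{Z}$ into $\mathbb{A}^n$. The functions $\rho \mapsto \lambda^{-1}\rho(\sigma_i)_{12}$ are bounded by $1$ on $\mathfrak{U}_\an$. They define a morphism $\widetilde{\mathfrak{U}}_\an \to \mathbb{A}^n$, and we claim that its image contains $\mathcal{Z}_0$.

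Let $\beta \in \mathcal{Z}_0$, with lift $\rho$. After twisting by the square root of $[\chi]/\det\rho$ we may assume that $\det\rho = [\chi]$. The entries of $\rho - ([\chi] \oplus 1)$, other than the upper right one, have valuation at least $1/e_0$. So the conjugate of $\rho$ by $\diag(\lambda,1)$ is a point of $\mathfrak{U}_\an$. Its reduction maps to $(\beta(\sigma_1),\ldots,\beta(\sigma_n))$. This proves the claim and the theorem.
\end{proof}

\begin{thebibliography}{MSVW}

\bibitem[AD]{AD}
Andr\'e Y., Di Vizio L.: \emph{$q$-difference equations and $p$-adic local monodromy}, Ast\'erisque (2004), no.~296, 55--111.

\bibitem[BL]{BL}
Bergdall J., Levin B.: \emph{Reductions of some two-dimensional crystalline representations via Kisin modules}, Int. Math. Res. Not. (2022), no.~4, 3170--3197.

\bibitem[Ber08]{Ber08}
Berger L.: \emph{Construction de $(\varphi,\Gamma)$-modules: repr\'esentations $p$-adiques et $B$-paires}, Algebra Number Theory \textbf{2} (2008), 91--120.

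\bibitem[Ber16]{Ber16}
Berger L.: \emph{Multivariable $(\varphi,\Gamma)$-modules and locally analytic vectors}, Duke Math. J. \textbf{165} (2016), 3567--3595.

\bibitem[BC]{BC}
Berger L., Colmez P.: \emph{Familles de repr\'esentations de de Rham et monodromie $p$-adique}, Ast\'erisque (2008), no.~319, 303--337.

\bibitem[BSX]{BSX}
Berger L., Schneider P., Xie B.: \emph{Rigid character groups, Lubin-Tate theory, and $(\varphi,\Gamma)$-modules}, Mem. Amer. Math. Soc. \textbf{263} (2020), no.~1275.

\bibitem[BK]{BK}
Bloch S., Kato K.: \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift, Vol.~I, Birkh\"auser, 1990, pp.~333--400.

\bibitem[BIP1]{BIP1}
B\"ockle G., Iyengar A., Pa\v{s}k\=unas V.: \emph{On local Galois deformation rings}, Forum Math. Pi \textbf{11} (2023), arXiv:2110.01638.

\bibitem[BIP2]{BIP2}
B\"ockle G., Iyengar A., Pa\v{s}k\=unas V.: \emph{Zariski density of crystalline points}, Proc. Natl. Acad. Sci. USA \textbf{120} (2023), arXiv:2206.06944.

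\bibitem[BGR]{BGR}
Bosch S., G\"untzer U., Remmert R.: \emph{Non-Archimedean analysis}, Grundlehren der Mathematischen Wissenschaften, vol.~261, Springer, 1984.

\bibitem[Che]{Che}
Chenevier G.: \emph{Sur la densit\'e des repr\'esentations cristallines de $\Gal(\overline{\mathbf{Q}}_p/\Qp)$}, Math. Ann. \textbf{355} (2013), 1469--1525.

\bibitem[Col08]{Col08}
Colmez P.: \emph{Repr\'esentations triangulines de dimension $2$}, Ast\'erisque (2008), no.~319, 213--258.

\bibitem[Col10]{Col10}
Colmez P.: \emph{Repr\'esentations de $\GL_2(\Qp)$ et $(\varphi,\Gamma)$-modules}, Ast\'erisque (2010), no.~330, 281--509.

\bibitem[Col16]{Col16}
Colmez P.: \emph{Repr\'esentations localement analytiques de $\GL_2(\Qp)$ et $(\varphi,\Gamma)$-modules}, Represent. Theory \textbf{20} (2016), 187--248.

\bibitem[Dwo]{Dwo}
Dwork B.: \emph{Lectures on $p$-adic differential equations}, Grundlehren der Mathematischen Wissenschaften, vol.~253, Springer, 1982.

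\bibitem[EG]{EG}
Emerton M., Gee T.: \emph{Moduli stacks of \'etale $(\varphi,\Gamma)$-modules and the existence of crystalline lifts}, Annals of Mathematics Studies, vol.~215, Princeton University Press, 2023.

\bibitem[FX]{FX}
Fourquaux L., Xie B.: \emph{Triangulable $\mathcal{O}_F$-analytic $(\varphi_q,\Gamma)$-modules of rank $2$}, Algebra Number Theory \textbf{7} (2013), 2545--2592.

\bibitem[Ked]{Ked}
Kedlaya K.: \emph{Slope filtrations revisited}, Doc. Math. \textbf{10} (2005), 447--525.

\bibitem[Kis03]{Kis03}
Kisin M.: \emph{Overconvergent modular forms and the Fontaine-Mazur conjecture}, Invent. Math. \textbf{153} (2003), 373--454.

\bibitem[Kis10]{Kis10}
Kisin M.: \emph{Deformations of $G_{\Qp}$ and $\GL_2(\Qp)$ representations}, Ast\'erisque (2010), no.~330, 511--528.

\bibitem[KR]{KR}
Kisin M., Ren W.: \emph{Galois representations and Lubin-Tate groups}, Doc. Math. \textbf{14} (2009), 441--461.

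\bibitem[MSVW]{MSVW}
Malcic M., Steingart R., Venjakob O., Witzelsperger M.: \emph{$\epsilon$-isomorphisms for rank one $(\varphi,\Gamma)$-modules over Lubin-Tate Robba rings}, arXiv:2404.09974.

\bibitem[Nak09]{Nak09}
Nakamura K.: \emph{Classification of two-dimensional split trianguline representations of $p$-adic fields}, Compos. Math. \textbf{145} (2009), 865--914.

\bibitem[Nak14]{Nak14}
Nakamura K.: \emph{Zariski density of crystalline representations for any $p$-adic field}, J. Math. Sci. Univ. Tokyo \textbf{21} (2014), 79--127.

\bibitem[Por]{Por}
Porat G.: \emph{Lubin-Tate theory and overconvergent Hilbert modular forms of low weight}, Israel J. Math. \textbf{249} (2022), arXiv:2010.14574.

\bibitem[ST]{ST}
Schneider P., Teitelbaum J.: \emph{$p$-adic Fourier theory}, Doc. Math. \textbf{6} (2001), 447--481.

\bibitem[Sen]{Sen}
Sen S.: \emph{Continuous cohomology and $p$-adic Galois representations}, Invent. Math. \textbf{62} (1980), 89--116.

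\end{thebibliography}

\end{document}
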